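\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{fact}[thm]{Fact}
\newtheorem{ex}[thm]{Example}

\renewcommand{\subset}{\subseteq}
\newcommand\Z{\mathbb{Z}}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\set}[2]{\left\{ #1 :\, #2 \right\}}

\title[Strong ergodicity by Baire category]{A Baire category proof of strong ergodicity for $\Gamma$-jumps and Polish wreath products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma$ and $\Delta$ be countable groups. Shani proved that if $\Gamma$ has few homomorphisms to subquotients of $\Delta$, then the $\Gamma$-jump of a generically ergodic countable Borel equivalence relation is generically ergodic with respect to every iterated $\Delta$-jump and every action of $\Delta\wr\Delta$. We give a short proof of these results, and of the lifting theorem for analytic equivalence relations behind them. The proof uses textbook facts about Baire category in place of forcing, pins, and symmetric models, and it does not pass through a reduction of wreath product actions to iterated jumps.
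\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a Polish group. An equivalence relation on a Polish space $X$ is \textbf{induced by} $G$ if its classes are the orbits of a Borel action $G\curvearrowright X$. Such an action is continuous for some Polish topology on $X$ with the same Borel sets \cite[5.2.1]{BK96}. How much do these equivalence relations remember about $G$? We consider this question for the full support \textbf{wreath product} $\Gamma\wr\Gamma=\Gamma^\Gamma\rtimes\Gamma$ of a countable group $\Gamma$.

Let $E$ and $F$ be equivalence relations, with Polish domains $X$ and $Y$, and let $B\subset X$. A map $f\colon X\to Y$ is a \textbf{homomorphism from $E$ to $F$ on $B$} if $x\mathrel{E}y$ implies $f(x)\mathrel{F}f(y)$ for all $x,y\in B$. We omit $B$ when $B=X$. The relation $E$ is \textbf{generically $F$-ergodic} if, under each Borel homomorphism from $E$ to $F$, some $F$-class has a comeager preimage. When the $E$-classes are meager, this rules out a Borel reduction of $E$ to $F$. The relation $E$ is \textbf{generically ergodic} if its invariant Borel sets are all meager or comeager.

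\begin{ex}
Wreath products behave differently from countable groups and from direct products.
\begin{enumerate}
\item (Gao--Jackson \cite{GJ15}) Countable abelian groups induce only hyperfinite equivalence relations.
\item (Allison--Panagiotopoulos \cite{AP21}, extending Clemens--Coskey \cite{CC22}) The group $\Z\wr\Z$ induces an equivalence relation with meager classes which is generically $F$-ergodic whenever $F$ is induced by a Polish group with a two-sided invariant metric, such as $\Z^\omega$.
\end{enumerate}
\end{ex}

Shani \cite{Sha26} separated wreath products from one another. To state his results, say that $L$ is a \textbf{$\Delta$-kernel} of a group $K$ if it is the kernel of a homomorphism from $K$ to a quotient of a subgroup of $\Delta$. The \textbf{iterated $\Delta$-kernels} of $\Gamma$ are $\Gamma$ itself, its $\Delta$-kernels, their $\Delta$-kernels, and so on for finitely many steps.

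\begin{thm}\label{thm: wreath}
Let $\Gamma$ and $\Delta$ be countable groups, and assume that all iterated $\Delta$-kernels of $\Gamma$ are infinite. Then $\Gamma\wr\Gamma$ induces an equivalence relation with meager classes which is generically $F$-ergodic for every $F$ induced by $\Delta\wr\Delta$.
\end{thm}

\begin{ex}\label{ex: groups}
The assumption holds in the following cases.
\begin{enumerate}
\item $\Gamma$ is infinite and is isomorphic to each of its $\Delta$-kernels, hence to each of its iterated $\Delta$-kernels. This recovers \cite[Theorem~1.3]{Sha26}, where the kernels are also required to have finite index (and $\Gamma$ is tacitly infinite).
\item $\Gamma=\bigoplus_{p\text{ prime}}\Z_p$, and $\Delta$ is $\Z$ or $\Z_q^{<\omega}$ for a prime $q$. Here each step discards only finitely many summands. These cases are treated separately in \cite[Section~2.3]{Sha26}.
\end{enumerate}
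\end{ex}

The witness for Theorem~\ref{thm: wreath} is one of the jumps of Clemens and Coskey \cite{CC22}. Let $R$ be an equivalence relation on a Polish space $Y$. An action of a countable group $\Delta$ on the quotient $Y/R$ is \textbf{Borel} if each $\delta\in\Delta$ lifts to a Borel map $Y\to Y$. Given such an action, define $R\rtimes\Delta$ on $Y$ by
\begin{equation*}
y\mathrel{(R\rtimes\Delta)}y'\iff(\exists\delta\in\Delta)\ \delta\cdot[y]_R=[y']_R.
\end{equation*}
For $E$ on $X$ and a countable set $I$, let $E^I$ be coordinatewise $E$-equivalence on $X^I$. The shift $(\gamma x)(\alpha)=x(\gamma^{-1}\alpha)$ gives a Borel action of $\Gamma$ on $X^\Gamma/E^\Gamma$. For a subgroup $K\leq\Gamma$ we write
\begin{equation*}
E_K=E^\Gamma\rtimes K.
\end{equation*}
The \textbf{$\Gamma$-jump} of $E$ is $E^{[\Gamma]}=E_\Gamma$. The \textbf{iterated jumps} begin with $J_0^{[\Gamma]}$, equality on $\{0,1\}$, and continue by $J_{\beta+1}^{[\Gamma]}=(J_\beta^{[\Gamma]})^{[\Gamma]}$ and, at limit ordinals, $J_\beta^{[\Gamma]}=(\bigoplus_{\alpha<\beta}J_\alpha^{[\Gamma]})^{[\Gamma]}$.

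By Example~\ref{ex: groups}(1), the next statement contains \cite[Theorem~1.6]{Sha26}.

\begin{thm}\label{thm: iterated}
Let $\Gamma$ and $\Delta$ satisfy the assumption of Theorem~\ref{thm: wreath}. Then $E^{[\Gamma]}$ is generically $J_\beta^{[\Delta]}$-ergodic, for every $\beta<\omega_1$ and every generically ergodic countable Borel equivalence relation $E$.
\end{thm}

The inductive step is provided by the following lifting theorem. Part (1) is \cite[Theorem~1.7]{Sha26}.

\begin{thm}\label{thm: lifting}
Let $\Gamma$ and $\Delta$ be countable groups, with $\Gamma$ infinite, and let $F$ be an analytic equivalence relation. Below, $E$ ranges over the generically ergodic countable Borel equivalence relations.
\begin{enumerate}
\item Suppose that each $\Delta$-kernel $L$ of $\Gamma$ has finite index, and that $E^{[L]}$ is generically $F$-ergodic for all such $L$ and all $E$. Then $E^{[\Gamma]}$ is generically $F^{[\Delta]}$-ergodic for all $E$.
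\item Suppose that $K\leq\Gamma$ is infinite, and that $E_L$ is generically $F$-ergodic for all $\Delta$-kernels $L$ of $K$ and all $E$. Then $E_K$ is generically $F^{[\Delta]}$-ergodic for all $E$.
\end{enumerate}
\end{thm}

All three theorems come from one lemma. It removes $\Delta$ from the target of a homomorphism, at the price of shrinking the domain and passing to a $\Delta$-kernel. The map itself does not change.

\begin{lemma}\label{lemma: main}
Let $E$ be a generically ergodic countable Borel equivalence relation on $X$, and $K$ an infinite subgroup of a countable group $\Gamma$. Let $R$ be an analytic equivalence relation on $Y$, with a Borel action of a countable group $\Delta$ on $Y/R$. Suppose that a Borel map $f\colon X^\Gamma\to Y$ is a homomorphism from $E_K$ to $R\rtimes\Delta$ on a nonmeager Borel set $B$. Then there are a $\Delta$-kernel $L$ of $K$ and a nonmeager Borel set $B'\subset B$ such that $f$ is a homomorphism from $E_L$ to $R$ on $B'$.
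\end{lemma}

The strategy of replacing the jump by the product, shifting a finite set of coordinates off itself, and extracting a homomorphism to a subquotient of $\Delta$ is Shani's \cite{Sha24,Sha26}. In \cite{Sha26} it is carried out by translating Borel homomorphisms into definable pins, in the sense of Larson and Zapletal \cite{LZ20}, and proving interpolation and indiscernibility lemmas in a choiceless model. The result for wreath products then also requires \cite[Theorem~2]{CC22}, which reduces Borel equivalence relations induced by $\Delta\wr\Delta$ to iterated jumps, and a further argument for non-Borel ones.

We make two simplifications. First, the work of the choiceless model is done by splicing two points of a basic open set (Claim~\ref{claim: splice}). Second, since Lemma~\ref{lemma: main} is local, it can be applied $\omega$ many times to the same map. Theorem~\ref{thm: wreath} then follows by taking a limit, with no use of iterated jumps.

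\section{Proofs of Theorem~\ref{thm: wreath} and Theorem~\ref{thm: iterated}}

In this section we assume Lemma~\ref{lemma: main} and Theorem~\ref{thm: lifting}, whose proofs do not depend on it. We also use the \textbf{zero-one law}: an $E^\Gamma$-invariant analytic set is meager or comeager (Fact~\ref{fact: zero-one}). From now on $E$ always denotes a generically ergodic countable Borel equivalence relation on a Polish space $X$.

\subsection{Theorem~\ref{thm: iterated}}

We prove by induction on $\beta$ that $E_K$ is generically $J_\beta^{[\Delta]}$-ergodic for all $E$ and all iterated $\Delta$-kernels $K$ of $\Gamma$. The case $\beta=0$ is the zero-one law, and the successor step is Theorem~\ref{thm: lifting}(2).

Let $\beta$ be a limit ordinal and $f$ a Borel homomorphism from some such $E_K$ to $F=\bigoplus_{\alpha<\beta}J_\alpha^{[\Delta]}$. By the zero-one law, one summand has a comeager preimage. Redefine $f$ outside this invariant Borel set to take a constant value in that summand, and apply the inductive hypothesis. This shows that all the relations $E_K$ are generically $F$-ergodic, and Theorem~\ref{thm: lifting}(2) completes the step. \qed

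\subsection{Theorem~\ref{thm: wreath}}

A \textbf{$\Delta$-series} for a Polish group $H$ is a sequence of closed subgroups $H=H_0\geq H_1\geq\cdots$ such that
\begin{itemize}
\item $H_{n+1}$ is normal in $H_n$, and $H_n/H_{n+1}$ embeds into $\Delta$;
\item for any choice of $h_n\in H_n$, the products $h_n\cdots h_1h_0$ converge in $H$.
\end{itemize}
The second condition plays the role that a complete left-invariant metric plays in the arguments of Becker \cite{Bec98} (see also \cite{LP18}).

\begin{prop}\label{prop: series}
Let $\Gamma$ and $\Delta$ satisfy the assumption of Theorem~\ref{thm: wreath}. If $F$ is induced by a Polish group $H$ with a $\Delta$-series, then $E^{[\Gamma]}$ is generically $F$-ergodic.
\end{prop}
\begin{proof}
We may assume that $H$ acts continuously on the domain $Y$ of $F$. Fix a compatible complete metric on $Y$. Let $R_n$ be the orbit equivalence relation of $H_n$. It is analytic, and $R_n=R_{n+1}\rtimes(H_n/H_{n+1})$.

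Let $f$ be a Borel homomorphism from $E^{[\Gamma]}$ to $F=R_0$. Starting with $B_0=X^\Gamma$ and $K_0=\Gamma$, we choose nonmeager Borel sets $B_0\supseteq B_1\supseteq\cdots$ and iterated $\Delta$-kernels $K_n$ of $\Gamma$ so that
\begin{itemize}
\item $f$ is a homomorphism from $E_{K_n}$ to $R_n$ on $B_n$;
\item $f(B_n)$ has diameter at most $1/n$, for $n\geq1$.
\end{itemize}
As $K_n$ is infinite, Lemma~\ref{lemma: main} provides $K_{n+1}$ and a set satisfying the first condition. For the second, cover $Y$ by countably many small balls, and keep the part of this set which is mapped into one of them, chosen so that this part is nonmeager. Let $y$ be the unique point lying in the closure of every $f(B_n)$.

By the zero-one law, the $E^\Gamma$-saturation of each $B_n$ is comeager. So for comeager many $x$ there are points $x_n\in B_n$, all $E^\Gamma$-related to $x_0=x$. Both $x_n$ and $x_{n+1}$ lie in $B_n$, hence $f(x_{n+1})=h_nf(x_n)$ for some $h_n\in H_n$. With $h=\lim_n h_n\cdots h_0$, we get
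\begin{equation*}
hf(x)=\lim_n h_n\cdots h_0f(x)=\lim_n f(x_{n+1})=y.
\end{equation*}
Thus $f(x)\mathrel{F}y$ for comeager many $x$.
\end{proof}

To deduce Theorem~\ref{thm: wreath}, list $\Delta$ as $\delta_1,\delta_2,\dots$, allowing repetitions. The groups $H_0=\Delta\wr\Delta$ and
\begin{equation*}
H_n=\set{h\in\Delta^\Delta}{h(\delta_i)=1\text{ for all }i<n},\qquad n\geq1,
\end{equation*}
form a $\Delta$-series, since each coordinate of $h_n\cdots h_1$ is eventually constant. Take $E=J_1^{[\Gamma]}$, the orbit equivalence relation of the shift on $2^\Gamma$. As $\Gamma$ is infinite, the shift is topologically transitive, so $E$ is generically ergodic. Now $E^{[\Gamma]}=J_2^{[\Gamma]}$ is induced by $\Gamma\wr\Gamma$, with $\Gamma^\Gamma$ acting coordinatewise. Its classes are meager, because each projects to a countable subset of $2^\Gamma$ in every coordinate. Proposition~\ref{prop: series} finishes the proof. \qed

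\begin{remark}
Proposition~\ref{prop: series} also gives the extension of Theorem~\ref{thm: wreath} to closed subgroups $H$ of the infinite wreath product $\Aut(T_\Delta)$ \cite[Proposition~2.1]{Sha26}. This is the group of automorphisms $h$ of the tree $\Delta^{<\omega}$ such that for each node $t$ there is $\delta\in\Delta$ with $h(t^\frown\alpha)=h(t)^\frown(\delta\alpha)$ for all $\alpha\in\Delta$. It carries the topology of pointwise convergence.

List the nodes as $t_0,t_1,\dots$, each after its parent, and let $H_n$ be the pointwise stabilizer of $t_0,\dots,t_n$ in $H$. Then $H_n$ acts by translations on the children of the parent of $t_{n+1}$. This gives a homomorphism $H_n\to\Delta$ with kernel $H_{n+1}$. If $h_n\in H_n$, the maps $h_0^{-1}\cdots h_n^{-1}$ are eventually constant at each node. Their limit $g$ fixes the root, and sends the children of each $t$ onto the children of $g(t)$ by a translation. So $g$ is bijective on each level, $g\in H$, and $h_n\cdots h_0\to g^{-1}$. Hence $H$ has a $\Delta$-series.
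\end{remark}

\section{Preliminaries}

\subsection{Baire category}

We use the following standard results. Here $Z$ and $Z'$ are Polish spaces.
\begin{enumerate}[(a)]
\item A nonmeager set with the Baire property is comeager in some nonempty open set, and analytic sets have the Baire property \cite[8.26, 21.6]{Kec95}.
\item A Borel map $Z\to Z'$ has a continuous restriction to some dense $G_\delta$ set \cite[8.38]{Kec95}.
\item (Kuratowski--Ulam) A set $P\subset Z\times Z'$ with the Baire property is meager if and only if its section $P_z$ is meager for comeager many $z$. The same holds with the factors exchanged \cite[8.41]{Kec95}.
\item If a group acts on $Z$ by homeomorphisms and topologically transitively, then each invariant set with the Baire property is meager or comeager \cite[8.46]{Kec95}.
\item If $P\subset Z\times Z'$ is Borel, then $C=\set{z}{P_z\text{ is nonmeager}}$ is Borel, and there is a Borel map $u\colon C\to Z'$ with $u(z)\in P_z$ \cite[16.1, 18.6]{Kec95}.
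\item (Feldman--Moore) A countable Borel equivalence relation on a standard Borel space is the orbit equivalence relation of a countable group of Borel automorphisms \cite{FM77}.
\end{enumerate}

\subsection{Passing to a continuous action}

The next fact is well known; the first step of its proof is usually attributed to Woodin. It is not needed when $E=J_1^{[\Gamma]}$.

\begin{fact}\label{fact: continuous}
There is a dense $G_\delta$ set $X'\subset X$ on which $E$ is induced by a topologically transitive action of a countable group $\Lambda$ by homeomorphisms.
\end{fact}
\begin{proof}
Fix a countable group of Borel automorphisms inducing $E$. For each element $\lambda$ of it, take a maximal disjoint family of meager Borel sets whose $\lambda$-images are nonmeager. By (a), these families are countable. Remove all their members from $X$, leaving a comeager Borel set $X_0$. By maximality, meager subsets of $X_0$ have meager $E$-saturations.

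Now let $\Lambda$ be a countable group of Borel automorphisms of $X_0$ inducing $E\restriction X_0$. Choose a dense $G_\delta$ subset $D$ of $X$, contained in $X_0$, so that $\lambda\restriction D$ is continuous for all $\lambda\in\Lambda$. Then $X'=\bigcap_{\lambda\in\Lambda}(\lambda\restriction D)^{-1}(D)$ is a comeager $\Lambda$-invariant $G_\delta$ set, on which $\Lambda$ acts by homeomorphisms. If $U\subset X'$ is nonempty and relatively open, then its $E$-saturation is Borel and nonmeager, hence comeager. So $\Lambda U$ is dense in $X'$.
\end{proof}

For a countable set $I$, the set $(X')^I$ is a dense $G_\delta$ in $X^I$. On it, $E^I$ is induced by the coordinatewise action of $\Lambda^I$, which is continuous and topologically transitive. So (d) gives the zero-one law.

\begin{fact}\label{fact: zero-one}
Every $E^I$-invariant analytic subset of $X^I$ is meager or comeager.
\end{fact}

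In particular $E\restriction X'$ is generically ergodic. Since $(X')^\Gamma$ is comeager, it is enough to prove the conclusions of Lemma~\ref{lemma: main} and Theorem~\ref{thm: lifting} for $E\restriction X'$. \emph{We therefore assume for the rest of the paper that $X=X'$.}

\section{Proof of Lemma~\ref{lemma: main}}

Write $\bar f(x)=[f(x)]_R$. For each $\delta\in\Delta$, the condition $\bar f(y)=\delta\bar f(x)$ is analytic in $(x,y)$.

Let $S\subset\Gamma$ be finite. A \textbf{box supported on $S$} is a set $\prod_{\alpha\in\Gamma}U_\alpha$, where each $U_\alpha\subset X$ is nonempty and open, and $U_\alpha=X$ for $\alpha\notin S$. Let $N_S$ be the open subgroup of $\Lambda^\Gamma$ consisting of the elements which are trivial on $S$. We identify $\Lambda^S$ with the countable subgroup of elements which are trivial off $S$.

We first show that, locally, moving the coordinates outside a finite set within their $E$-classes does not affect $\bar f$. The argument is that of Hjorth's orbit continuity lemma (\cite[Lemma~3.17]{Hjo00}, \cite[Lemma~2.5]{LP18}).

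\begin{claim}\label{claim: support}
There are a finite $S\subset\Gamma$, a box $U$ supported on $S$, and a set $A\subset B\cap U$, comeager in $U$, such that $\bar f(x)=\bar f(y)$ whenever $x,y\in A$ are $E^\Gamma$-related and agree on $S$.
\end{claim}
\begin{proof}
The set $B$ is comeager in a box, supported on some $S_0$. Each $g\in N_{S_0}$ preserves this box, so $B\cap g^{-1}B$ is nonmeager. By Kuratowski--Ulam, the set of $(g,x)\in\Lambda^\Gamma\times X^\Gamma$ with $x,gx\in B$ is nonmeager. It is the union of the countably many analytic sets
\begin{equation*}
P_\delta=\set{(g,x)}{x,gx\in B\text{ and }\bar f(gx)=\delta\bar f(x)},\qquad\delta\in\Delta.
\end{equation*}
So some $P_\delta$ is comeager in a set $V\times U$ where, for some finite $S$, $V$ is a coset of $N_S$ and $U$ is a box supported on $S$. Let $A$ consist of those $x\in U$ such that $(g,x)\in P_\delta$ for comeager many $g\in V$. Then $A\subset B$, and $A$ is comeager in $U$ by Kuratowski--Ulam.

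Suppose $x,y\in A$ are $E^\Gamma$-related and agree on $S$, so that $y=hx$ for some $h\in N_S$. Since $g\mapsto gh$ is a homeomorphism of $V$, there is $g\in V$ with both $(g,y)$ and $(gh,x)$ in $P_\delta$. Then $\delta\bar f(y)=\bar f(gy)=\bar f(ghx)=\delta\bar f(x)$.
\end{proof}

A shifted copy of Claim~\ref{claim: support} takes care of the coordinates in $S$.

\begin{claim}\label{claim: splice}
There is a nonmeager Borel set $B_1\subset B$ on which $f$ is a homomorphism from $E^\Gamma$ to $R$.
\end{claim}
\begin{proof}
As $K$ is infinite, there is $\gamma\in K$ with $S\cap\gamma^{-1}S=\emptyset$. The boxes $U$ and $\gamma^{-1}U$ are supported on disjoint sets, so they intersect, and therefore $A\cap\gamma^{-1}A$ is nonmeager. For $x$ in this set, $x$ and $\gamma x$ are $E_K$-related points of $B$. Hence there is $\varepsilon\in\Delta$ for which
\begin{equation*}
D=\set{x\in A\cap\gamma^{-1}A}{\bar f(\gamma x)=\varepsilon\bar f(x)}
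\end{equation*}
is comeager in some box $W$. Choose a meager Borel set $M\supseteq W\setminus D$ and put $B_1=W\setminus\Lambda^S M$. Since $\Lambda^S$ is countable, $B_1$ is Borel and nonmeager. Also $B_1\subset D\subset B$.

Let $x,y\in B_1$ be $E^\Gamma$-related. Define $z$ to be equal to $x$ on $S$ and to $y$ off $S$. Then $z\in W$, because $W$ is a box, and $z\notin M$, because $y\in\Lambda^Sz$. So $z\in D$. The $E^\Gamma$-related points $x,z\in A$ agree on $S$. So do the $E^\Gamma$-related points $\gamma z,\gamma y\in A$, since $z$ and $y$ agree on $\gamma^{-1}S$. Using Claim~\ref{claim: support} twice,
\begin{equation*}
\bar f(x)=\bar f(z)=\varepsilon^{-1}\bar f(\gamma z)=\varepsilon^{-1}\bar f(\gamma y)=\bar f(y).\qedhere
\end{equation*}
\end{proof}

It remains to find $L$. Let $C$ be the $E^\Gamma$-saturation of $B_1$, which is comeager by the zero-one law. For $x\in C$ put $c(x)=\bar f(x')$, where $x'$ is any point of $B_1$ which is $E^\Gamma$-related to $x$. This is well defined by Claim~\ref{claim: splice}. For $(\gamma,\delta)\in K\times\Delta$, the set
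\begin{equation*}
C_{\gamma,\delta}=\set{x\in C\cap\gamma^{-1}C}{c(\gamma x)=\delta c(x)}
\end{equation*}
is analytic and $E^\Gamma$-invariant, so it is meager or comeager. Let $\Sigma$ be the set of pairs for which it is comeager.

For fixed $\gamma\in K$, the sets $C_{\gamma,\delta}$ cover $C\cap\gamma^{-1}C$, as $f$ is a homomorphism from $E_K$ to $R\rtimes\Delta$ on $B_1$. So $\Sigma$ projects onto $K$. If $(\gamma,\delta),(\gamma',\delta')\in\Sigma$, then for comeager many $x$,
\begin{equation*}
c(\gamma\gamma'x)=\delta c(\gamma'x)=\delta\delta'c(x)\qquad\text{and}\qquad c(\gamma^{-1}x)=\delta^{-1}c(x).
\end{equation*}
So $\Sigma$ is a subgroup of $K\times\Delta$. Let $\Delta_1$ be its projection to $\Delta$, and let $\Delta_0=\set{\delta}{(1,\delta)\in\Sigma}$, a normal subgroup of $\Delta_1$. As in Goursat's lemma, $\gamma\mapsto\set{\delta}{(\gamma,\delta)\in\Sigma}$ is a homomorphism $K\to\Delta_1/\Delta_0$. Its kernel
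\begin{equation*}
L=\set{\gamma\in K}{(\gamma,1)\in\Sigma}
\end{equation*}
is therefore a $\Delta$-kernel of $K$.

Let $B'$ be the intersection of $B_1$ with a comeager Borel subset of $\bigcap_{\gamma\in L}C_{\gamma,1}$. If $x,y\in B'$ and $\gamma x\mathrel{E^\Gamma}y$ for some $\gamma\in L$, then $\bar f(y)=c(\gamma x)=c(x)=\bar f(x)$. \qed

\section{Proof of Theorem~\ref{thm: lifting}}

\subsection{Part (2)}

Let $f$ be a Borel homomorphism from $E_K$ to $F^{[\Delta]}=F^\Delta\rtimes\Delta$. By Lemma~\ref{lemma: main}, there are a $\Delta$-kernel $L$ of $K$ and a nonmeager Borel set $B$ on which $f$ is a homomorphism from $E_L$ to $F^\Delta$. The assumption on $E_L$ concerns homomorphisms on the whole space, and we obtain one by the usual Vaught transform argument.

The Polish group $G=\Lambda^\Gamma\rtimes L$ acts continuously on $X^\Gamma$ and induces $E_L$. The set
\begin{equation*}
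C=\set{x\in X^\Gamma}{gx\in B\text{ for nonmeager many }g\in G}
\end{equation*}
is $G$-invariant. Each $g^{-1}B$ is nonmeager, so $C$ is nonmeager by Kuratowski--Ulam, and hence comeager by the zero-one law. By (e), $C$ is Borel and there is a Borel map $s\colon C\to B$ with $s(x)\mathrel{E_L}x$. Extend $s$ to $X^\Gamma$ by giving it a constant value outside $C$.

Now $f\circ s$ is a Borel homomorphism from $E_L$ to $F^\Delta$ on all of $X^\Gamma$. By assumption, each of its countably many coordinates sends a comeager set into one $F$-class. So $f\circ s$ sends a comeager set into one $F^\Delta$-class. Since $f(x)\mathrel{F^{[\Delta]}}f(s(x))$ for all $x\in C$, the map $f$ sends a comeager set into one $F^{[\Delta]}$-class. \qed

\subsection{Part (1)}

Let $L$ be a $\Delta$-kernel of $\Gamma$, and let $T$ be a finite set of representatives for its cosets. We regroup the coordinates as in \cite[Section~5.1]{Sha26}. The map $\theta\colon X^\Gamma\to(X^T)^L$ given by $\theta(x)(l)(t)=x(lt)$ is a homeomorphism. It commutes with the shift by $L$ and carries $E^\Gamma$ to $(E^T)^L$, so it carries $E_L$ to $(E^T)^{[L]}$.

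The relation $E^T$ is a countable Borel equivalence relation, as $T$ is finite, and it is generically ergodic by Fact~\ref{fact: zero-one}. By assumption $(E^T)^{[L]}$ is generically $F$-ergodic, and hence so is $E_L$. Part (2), with $K=\Gamma$, now applies. \qed

\end{document}
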